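\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{moore}{Moore's Theorem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand\Om{\Omega}
\newcommand\bOm{\overline\Omega}
\newcommand\bD{\overline\Delta}
\newcommand\si{s^{-1}}
\newcommand\ot{\otimes}
\newcommand\vp{\varphi}
\newcommand\HH{\operatorname{H}}
\newcommand\gr{\operatorname{gr}}
\newcommand\G{\mathsf G}
\newcommand\tK{\widetilde K}
\newcommand\tN{\widetilde N}

\begin{document}
\title{Strictly multiplicative models for equivariant cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Homotopy orbits, cofree coalgebra, strongly homotopy morphism, Cartan model}
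\subjclass[2020]{Primary: 55N91; Secondary: 16T15, 55R20, 55U10, 57T10, 57T30}

\begin{abstract}
We prove that the chain coalgebra of a reduced Kan complex is cofree. We use this to remove the higher homotopies from Hess's comultiplicative form of Moore's theorem: her strongly homotopy-comultiplicative resolutions can all be made strictly comultiplicative, without adding generators.

It follows that if the homology of a connected group $G$ is exterior on generators of odd degree, then $\HH^*BG\ot C^*Y$, with its ordinary product and a twisted differential, is a cochain algebra model for the homotopy orbits of any $G$-space $Y$. A compact connected Lie group admits a model with such an untwisted product if and only if its torsion primes are invertible in the coefficient ring.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be a connected topological group, $E$ the connected total space of a principal right $G$-bundle, and $Y$ a left $G$-space. The normalized singular chains $C_*G$ form a chain Hopf algebra, over which $C_*E$ and $C_*Y$ are module coalgebras. Moore \cite{moore} showed that the module structures determine the homology of $E\times_GY$.

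\begin{moore}
For every $C_*G$-semifree resolution $M\to C_*E$, the natural map $M\ot_{C_*G}C_*Y\to C_*(E\times_GY)$ is a quasi-isomorphism.
\end{moore}

To compute cup products one needs a resolution with a comultiplication, and preferably a small one. In \cite[Theorem 5.1]{hess}, Hess replaces $C_*G$ by a connected chain Hopf algebra $H$ that is free as an algebra, and $C_*E$ by a semifree $H$-module coalgebra $M$. These are compared with the chains by quasi-isomorphisms $\theta:H\to C_*G$ and $\vp:M\to C_*E$ that are multiplicative on the nose and comultiplicative up to strong homotopy (DCSH). Her conclusion is that there is a DCSH quasi-isomorphism from $M\ot_HC_*Y$ to $C_*(E\times_GY)$.

We show here that, under the same hypotheses, all the homotopies can be eliminated. The precise statement is Theorem \ref{thm:moore}.

\begin{mainthm}
The maps $\theta$ and $\vp$ are homotopic to a strict quasi-isomorphism of Hopf algebras and a strict quasi-isomorphism of module coalgebras, defined on the same $H$ and $M$. The complex $M\ot_HC_*Y$ is a chain coalgebra, and there is a quasi-isomorphism of chain coalgebras
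$$M\ot_HC_*Y\xrightarrow{\simeq}C_*(E\times_GY),$$
both naturally in $Y$. If $\theta$ is already strict, then $H$ need not be free.
\end{mainthm}

The coalgebra structure is part of the assertion. When $\theta$ is not strict, $C_*Y$ need not be an $H$-module coalgebra, and $M\ot_HC_*Y$ has no evident comultiplication.

The source of this rigidity is that the chain coalgebra of a reduced Kan complex is cofree (Theorem \ref{thm:cofree}). Its primitive elements therefore compute the homology of the loop space (Corollary \ref{cor:loops}). We combine cofreeness with a lifting theorem for Hopf algebras and module coalgebras (Theorem \ref{thm:lift}) to strictify DCSH-resolutions (Theorem \ref{thm:strict}).

As an application, we extend the model for circle actions in \cite[Section 6]{hess} to every connected group whose homology is an exterior algebra on finitely many generators of odd degree. We obtain a natural quasi-isomorphism of cochain algebras
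$$C^*(Y_{hG})\xrightarrow{\simeq}\Big(\Bbbk[\xi_1,\dots,\xi_r]\ot C^*Y,\ 1\ot d+\sum_{\beta\neq0}\xi^\beta\ot\omega_\beta\Big),$$
where the $\omega_\beta$ are derivations and the product is that of the tensor product of algebras (Theorem \ref{thm:cartan}). This covers $U(n)$, $SU(n)$ and $Sp(n)$ over $\mathbb Z$. By induction to $U(n)$, it gives an integral model for actions of arbitrary compact Lie groups (Corollary \ref{cor:induction}).

The last section shows that this range is optimal among compact connected Lie groups. If a torsion prime of $G$ is not invertible in $\Bbbk$, then no twisted tensor product model with an untwisted product exists, even if the polynomial ring is replaced by a noncommutative cochain algebra (Theorem \ref{thm:sharp}).

We retain the connectivity assumptions of \cite{hess}, and we work with singular rather than cubical chains. Our maps are built inductively, with choices. We do not know whether freeness of $H$ can be dropped when $\theta$ is not strict.

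\subsection*{Related work}
Comultiplicative forms of Moore's theorem based on the bar resolution are due to F\'elix, Halperin and Thomas \cite[Theorem 5.1]{fht} and to Neisendorfer \cite[Theorem 12.12.1]{neisendorfer}. For the cobar construction on the chains of the base, Kadeishvili and Saneblidze \cite{ks} gave a cubical coalgebra model. Franz \cite{franz-sz} proved that Szczarba's twisting cochain and twisted shuffle map are strictly comultiplicative, improving the homotopy statement of \cite{hpst}. These strict results concern particular, large resolutions, whereas ours applies to any resolution allowed in \cite{hess}.

Multiplicative models of the shape $\HH^*BG\ot C^*Y$ over general rings were known for the circle \cite{jones,hess} and for tori \cite{franz-tori}. For groups with exterior homology, Franz \cite{franz-koszul} constructed such a model as a complex of $\HH^*BG$-modules; see also \cite{huebschmann}. He also obtained an algebra quasi-isomorphism $C^*BG\to\HH^*BG$, which is the case $Y=*$ of Theorem \ref{thm:cartan}. Horel \cite{horel} proved that $E_2$-algebras over $\mathbb F_p$ with polynomial cohomology on finitely many even generators are formal. His theorem is a homotopy-theoretic counterpart of Proposition \ref{prop:family}, and it too rests on the parity of obstructions.

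Several of our tools have precedents. Deducing cofreeness from a concatenation product is an idea of Loday and Ronco \cite{loday-ronco}. Over a field, cofree coalgebras are the fibrant objects in the model structure of Lef\`evre-Hasegawa \cite{lefevre}. Section \ref{sec:proof} follows the pattern of the small object argument for monoids \cite{schwede-shipley}, although it uses no model structure.

\subsection*{Notation and conventions}
\begin{itemize}
\item The ground ring $\Bbbk$ is commutative, chain complexes are nonnegatively graded, and signs follow the Koszul rule.
\item A \emph{coalgebra} is a connected, coassociative, counital chain coalgebra $C=\Bbbk\oplus\overline C$ that is free as a graded $\Bbbk$-module. We say \emph{chain coalgebra} when connectivity is not assumed. The reduced comultiplication is $\bD$, and $PC=\ker\bD\subset\overline C$ is the subcomplex of primitives.
\item A \emph{Hopf algebra} is a monoid in coalgebras. A \emph{pair} $(H,M)$ consists of a Hopf algebra $H$ and a coalgebra $M$ with a right action $M\ot H\to M$ that is a coalgebra map. Morphisms of pairs preserve all the structure strictly.
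\item We call $H$ \emph{free} if its underlying graded algebra is a tensor algebra $TW$ on a free graded module. We call $M$ \emph{$H$-free} if its underlying graded module is $V\ot H$ with $V$ free. By connectivity this is equivalent to being semifree, and we may take $V_0=\Bbbk\cdot1$.
\item The cobar construction is $\Om C=T(\si\overline C)$, with $d(\si c)=-\si dc+\sum(-1)^{|c'|}\si c'|\si c''$, where $\bD c=\sum c'\ot c''$. Its augmentation ideal is $\bOm C$. The bar construction is denoted by $\mathcal B$.
\item Chains are normalized, and connected spaces are path-connected. For $G$ and $E$ we use only the singular simplices whose vertices lie at the identity, respectively at a base point. These form reduced Kan complexes. The restriction changes the chain complexes only by quasi-isomorphisms, so it does not affect Moore's theorem. For $Y$ and for orbit spaces we use all singular simplices.
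\end{itemize}

\section{The chain coalgebra of a Kan complex}

In this section we give a criterion for cofreeness and verify it for the chains on a reduced Kan complex.

\begin{defn}
A coalgebra $C$ is \emph{cofree} if its underlying graded coalgebra is isomorphic to the tensor coalgebra $T^cP$ on a projective graded module $P$. A \emph{cocycle} of $C$ is a homogeneous element $z\in\overline C\ot\overline C$ such that $(\bD\ot1)z=(1\ot\bD)z$.
\end{defn}

The internal differential of $C$ plays no role in this definition.

\begin{lem}\label{lem:criterion}
A coalgebra $C$ is cofree if and only if every cocycle lies in the image of $\bD$. In that case the inclusion $\si PC\to\bOm C$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Consider the complex
\begin{equation}\label{eqn:external}
\overline C\to\overline C^{\ot2}\to\overline C^{\ot3}\to\cdots,
\end{equation}
whose differential is the alternating sum of the maps $1\ot\cdots\ot\bD\ot\cdots\ot1$. If $C=T^cP$, it splits according to the total number $m$ of letters from $P$. Each of the $m-1$ gaps between letters is either cut or not, so the $m$-th summand is $P^{\ot m}\ot(\Bbbk\xrightarrow{=}\Bbbk)^{\ot(m-1)}$. This is contractible for $m>1$. Hence the only homology of \eqref{eqn:external} is $P=PC$, at the first term, and every cocycle lies in the image of $\bD$.

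Filter $\bOm C$ by the sum of the degrees in $C$ of the tensor factors. This filtration is increasing, exhaustive and bounded below, and the associated graded complex is \eqref{eqn:external}, up to shifts and signs. The last assertion follows.

Conversely, suppose that every cocycle lies in the image of $\bD$, and set $P=PC$. Assume that $P_{<n}$ is projective and that we have identified $T^cP$ with $C$ in degrees less than $n$, compatibly with $\bD$. Let $J$ be the degree $n$ part of $T^c(P_{<n})$. By the first paragraph, $\bD$ maps $J$ isomorphically onto the cocycles of degree $n$ of $T^c(P_{<n})$, which are identified with those of $C$. We thus have an exact sequence $0\to P_n\to C_n\to J\to0$. It splits because $J$ is projective. So $P_n$ is projective, and a splitting extends the identification to degree $n$.
\end{proof}

Write $x[i,j]$ for the face of a simplex $x$ spanned by the vertices $i,i+1,\dots,j$.

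\begin{lem}\label{lem:concat}
Let $X$ be a reduced Kan complex, and let $y\in X_n$ with $n\geq1$. There are maps $X_m\to X_{m+n}$, $x\mapsto x*y$, for all $m\geq0$, such that
\begin{enumerate}
\item $(x*y)[0,m]=x$, and $x*y=y$ if $m=0$;
\item $d_0(x*y)=(d_0x)*y$ if $m>0$;
\item $(\sigma^*x')*y=\hat\sigma^*(x'*y)$ for every $x'\in X_{m'}$ and every order-preserving surjection $\sigma:[m]\to[m']$, where $\hat\sigma$ extends $\sigma$ by $\hat\sigma(m+i)=m'+i$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being prescribed.

Let $x\in X_m$ be nondegenerate, with $m>0$. Place $x$ on the face $[0,m]$ of $\Delta[m+n]$, and $(d_0x)*y$ on the face $[1,m+n]$. By (1) these agree on the intersection $[1,m]$. The union of the two faces is contractible, so the Kan condition provides an extension to $\Delta[m+n]$. We take it to be $x*y$.

A degenerate $x\in X_m$ is uniquely of the form $\sigma^*x'$ with $\sigma$ surjective and $x'$ nondegenerate. Define $x*y=\hat\sigma^*(x'*y)$. Then (1) is clear, and (3) follows from uniqueness.

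To check (2), let $\delta^0$ be the zeroth coface. If $\sigma(1)=0$, then $\tau=\sigma\delta^0$ is surjective and $\hat\sigma\delta^0=\hat\tau$. Hence $d_0(x*y)=\hat\tau^*(x'*y)=(d_0x)*y$. If $\sigma(1)=1$, then $\sigma\delta^0=\delta^0\tau$ for a surjection $\tau$, and $\hat\sigma\delta^0=\delta^0\hat\tau$. Hence
$$d_0(x*y)=\hat\tau^*\big((d_0x')*y\big)=(\tau^*d_0x')*y=(d_0x)*y.\qedhere$$
\end{proof}

\begin{thm}\label{thm:cofree}
If $X$ is a reduced Kan complex, then $C_*X$ is cofree.
\end{thm}

\begin{proof}
Put $C=C_*X$, and let $\Delta_{i,j}$ be the component of the Alexander--Whitney comultiplication in $C_i\ot C_j$. Choose an operation $-*y$ for each nondegenerate $y$ of positive dimension. By Lemma \ref{lem:concat}(3) it passes to normalized chains. By (1) and (2), for $x\in C_m$ and $y\in X_n$,
\begin{equation}\label{eqn:concat}
\Delta_{i,m+n-i}(x*y)=\big(1\ot(-*y)\big)\Delta_{i,m-i}(x)\qquad(0\leq i\leq m).
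\end{equation}

Let $z=\sum_iz_i$ be a nonzero cocycle of degree $l$, where $z_i\in C_i\ot C_{l-i}$. Let $m$ be minimal with $z_m\neq0$, and write $z_m=\sum_yx_y\ot y$, the sum being over nondegenerate simplices. For $0<i<m$, the component of the cocycle condition in $C_i\ot C_{m-i}\ot C_{l-m}$ reads
$$(\Delta_{i,m-i}\ot1)z_m=(1\ot\Delta_{m-i,l-m})z_i=0.$$
Thus every $x_y$ is primitive.

Set $c=\sum_yx_y*y$. By \eqref{eqn:concat}, $\Delta_{i,l-i}c=0$ for $0<i<m$, and $\Delta_{m,l-m}c=z_m$. So $z-\bD c$ is a cocycle whose components vanish for $i\leq m$. After finitely many such steps we reach zero, and Lemma \ref{lem:criterion} applies.
\end{proof}

For a reduced Kan complex $X$, the algebra $\Om C_*X$ is naturally quasi-isomorphic to the chains on the loop space of $|X|$. This is Adams' theorem, as extended to arbitrary fundamental groups by Rivera and Zeinalian \cite{rivera-zeinalian,rivera}. Together with Lemma \ref{lem:criterion}, it gives the following.

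\begin{cor}\label{cor:loops}
If $X$ is a reduced Kan complex, then $\HH_n(PC_*X)\cong\widetilde\HH_{n-1}(\Om|X|)$ for all $n\geq1$.
\end{cor}

\section{DCSH-morphisms of pairs}

We now recall the strongly homotopy morphisms used in \cite{hess}, and show that they can be viewed as strict morphisms into a larger pair.

A \emph{DCSH-morphism} $\vp:C\Rightarrow D$ of coalgebras is a morphism of augmented chain algebras $\Om C\to\Om D$ \cite{gugenheim-munkholm}. It has components $\vp_n:\overline C\to\overline D^{\ot n}$, which we extend to $C$ by $\vp_1(1)=1$ and $\vp_n(1)=0$ for $n>1$. It is a \emph{quasi-isomorphism} if the chain map $\vp_1$ is. Coalgebra maps are the \emph{strict} DCSH-morphisms, those with $\vp_n=0$ for $n>1$.

Let $B$ be a coalgebra, with $n$-fold comultiplication $\Delta^{(n)}$. After reordering tensor factors, the maps $\vp_n\ot\Delta^{(n)}$ are the components of a DCSH-morphism $\vp\ot B:C\ot B\Rightarrow D\ot B$. One defines $B\ot\vp$ similarly. By coassociativity of $B$, these constructions are functorial in $\vp$. They are also compatible with the associativity of $\ot$; for instance, $(B\ot\vp)\ot B'=B\ot(\vp\ot B')$. For $\psi:C'\Rightarrow D'$, set
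$$\vp\wedge\psi=(D\ot\psi)\circ(\vp\ot C').$$
This is dual to Munkholm's tensor product \cite[Section 3]{munkholm}.

The operation $\wedge$ is unital and associative, since both bracketings of $\vp\wedge\psi\wedge\chi$ equal $(1\ot1\ot\chi)(1\ot\psi\ot1)(\vp\ot1\ot1)$. Since strict maps commute with $\Delta^{(n)}$, we also have
\begin{equation}\label{eqn:natural}
(g\vp f)\wedge(g'\psi f')=(g\ot g')(\vp\wedge\psi)(f\ot f')
\end{equation}
for strict $f,f',g,g'$. We do not use an interchange law for nonstrict maps.

\begin{defn}
Let $(H,M)$ and $(K,N)$ be pairs, with products $\mu$ and actions $\rho$. A \emph{DCSH-morphism of pairs} $(\theta,\vp):(H,M)\Rightarrow(K,N)$ consists of $\theta:H\Rightarrow K$ and $\vp:M\Rightarrow N$ such that
$$\theta\mu=\mu(\theta\wedge\theta)\qquad\text{and}\qquad\vp\rho=\rho(\vp\wedge\theta).$$
\end{defn}

In components, these are the identities of \cite[Remarks 2.2 and 2.5]{hess}. They say that $\theta$ is a multiplicative DCSH-map and that $\vp$ is a DCSH-module map with respect to $\theta$. If $M$ is $H$-free and $\vp$ is a quasi-isomorphism, then $\vp$ is a \emph{DCSH-resolution}.

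Put $RD=\mathcal B\Om D$. By the cobar--bar adjunction, there is a DCSH-morphism $\kappa:RD\Rightarrow D$ such that every $\vp:C\Rightarrow D$ equals $\kappa\vp^\flat$ for a unique coalgebra map $\vp^\flat:C\to RD$. Write $\eta=(1_D)^\flat:D\to RD$. The coalgebra $RD$ is cofree, and $P(RD)=s\bOm D$. By Lemma \ref{lem:criterion},
\begin{equation}\label{eqn:eta}
P\eta:PD\to P(RD)\ \text{ is a quasi-isomorphism if $D$ is cofree.}
\end{equation}

\begin{lem}\label{lem:R}
If $(K,N)$ is a pair, then so is $(RK,RN)$, in such a way that $\kappa_1:RK\to K$ is an algebra map. For every DCSH-morphism of pairs $(\theta,\vp):(H,M)\Rightarrow(K,N)$, the map $(\theta^\flat,\vp^\flat):(H,M)\to(RK,RN)$ is a morphism of pairs. In particular, so is $\eta$.
\end{lem}

\begin{proof}
Define coalgebra maps $\mu_R=(\mu(\kappa\wedge\kappa))^\flat$ and $\rho_R=(\rho(\kappa\wedge\kappa))^\flat$. For any $\alpha:C\Rightarrow N$ and $\beta:C'\Rightarrow K$, equation \eqref{eqn:natural} gives
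\begin{equation}\label{eqn:flat}
\rho_R(\alpha^\flat\ot\beta^\flat)=\big(\rho(\alpha\wedge\beta)\big)^\flat,
\end{equation}
and similarly for $\mu_R$. Since $\kappa^\flat$ is the identity, it follows that
$$\rho_R(\rho_R\ot1)=\big(\rho(\rho\ot1)(\kappa\wedge\kappa\wedge\kappa)\big)^\flat=\big(\rho(1\ot\mu)(\kappa\wedge\kappa\wedge\kappa)\big)^\flat=\rho_R(1\ot\mu_R).$$
Associativity of $\mu_R$ and the unit axioms follow in the same way.

Taking $\alpha=\vp$ and $\beta=\theta$ in \eqref{eqn:flat}, we get $\rho_R(\vp^\flat\ot\theta^\flat)=(\vp\rho)^\flat=\vp^\flat\rho$. Likewise $\theta^\flat$ is multiplicative. Finally, the linear part of $\kappa\mu_R=\mu(\kappa\wedge\kappa)$ says that $\kappa_1$ is multiplicative.
\end{proof}

\section{Strictification of DCSH-resolutions}

The next theorem lets us push a morphism of pairs back along a map such as $\eta$. Its proof occupies Section \ref{sec:proof}.

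\begin{thm}\label{thm:lift}
Let $i:(K,N)\to(L,Q)$ be a morphism of pairs. Suppose that $K$, $N$, $L$ and $Q$ are cofree, and that $PK\to PL$ and $PN\to PQ$ are quasi-isomorphisms. Let $f:(H,M)\to(L,Q)$ be a morphism of pairs, where $M$ is $H$-free. Assume that
\begin{enumerate}
\item[(a)] $H$ is free, or
\item[(b)] $K=L$ and $i$ is the identity on $K$.
\end{enumerate}
Then there are morphisms of pairs
$$\xymatrix{&(\tK,\tN)\ar[d]^q\ar@<-.6ex>[r]_r&(K,N)\ar@<-.6ex>[l]_j\\(H,M)\ar[ur]^\ell\ar[r]_f&(L,Q)}$$
such that $rj=1$, $qj=i$ and $q\ell=f$.

Moreover, the chain algebra $\tK$ is obtained from $K$ by freely adjoining generators $x$ and their boundaries $dx$, and the complex $\tN$ is the direct sum of $N$ and a contractible complex. In case \textup{(b)} we can take $\tK=K$, with $j$, $q$ and $r$ equal to the identity on $K$.
\end{thm}

The notion of homotopy between chain algebra maps is recalled in Appendix \ref{sec:homotopies}.

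\begin{thm}\label{thm:strict}
Let $(\theta,\vp):(H,M)\Rightarrow(K,N)$ be a DCSH-morphism of pairs, where $K$ and $N$ are cofree and $M$ is $H$-free. Suppose that $H$ is free or that $\theta$ is strict. Then there is a morphism of pairs
$$(\theta',\vp'):(H,M)\to(K,N)$$
such that $\theta'$ is homotopic to $\theta_1$ as a chain algebra map and $\vp'$ is chain homotopic to $\vp_1$. If $\theta$ is strict, we can take $\theta'=\theta$.
\end{thm}

\begin{proof}
Suppose that $H$ is free. By Lemma \ref{lem:R} and \eqref{eqn:eta}, Theorem \ref{thm:lift}(a) applies to $i=\eta:(K,N)\to(RK,RN)$ and $f=(\theta^\flat,\vp^\flat)$. Set $(\theta',\vp')=r\ell$.

We have $(\theta_1,\vp_1)=\kappa_1q\ell$, and both $r$ and $\kappa_1q$ are left inverse to $j$. On $\tK$ they are algebra maps, so they are homotopic by Lemma \ref{lem:retractions}. On $\tN$ their difference factors through a contractible complex, so they are chain homotopic. Composing with $\ell$ gives the required homotopies.

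If $\theta$ is strict, let $K$ act on $RN$ through $\eta$. Since $\theta^\flat=\eta\theta$, we can apply Theorem \ref{thm:lift}(b) to $(1,\eta):(K,N)\to(K,RN)$ and $f=(\theta,\vp^\flat)$, and conclude in the same way.
\end{proof}

\section{The proof of Theorem \ref{thm:lift}}\label{sec:proof}

We first identify the maps through which a single generator can be lifted. We then describe a way of enlarging a pair that does not change the homology of its cobar constructions.

\begin{defn}
Let $q:C\to D$ be a coalgebra map. A \emph{lifting problem} for $q$ consists of a cocycle $z$ of $C$ of degree $n\geq2$, possibly zero, and an element $y\in D_n$ with $\bD y=(q\ot q)z$. A \emph{solution} is an element $x\in C_n$ with $\bD x=z$ and $qx=y$. We call $q$ a \emph{fibration} if every lifting problem has a solution.
\end{defn}

\begin{lem}\label{lem:cell}
Let $q:C\to D$ be a fibration with $D$ cofree. Then $C$ is cofree.

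Suppose also that $Pq$ is a quasi-isomorphism. Let $n\geq1$, and let a cocycle $z$ of degree $n$, a cycle $c\in\overline C_{n-1}$ and an element $y\in D_n$ satisfy
$$\bD c=dz,\qquad\bD y=(q\ot q)z,\qquad dy=qc.$$
Then there is $x\in C_n$ with $\bD x=z$, $dx=c$ and $qx=y$.
\end{lem}

\begin{proof}
The image in $D$ of a cocycle of $C$ is of the form $\bD y$. Every cocycle of $C$ is therefore part of a lifting problem, and $C$ is cofree by Lemma \ref{lem:criterion}.

Lifting problems with $z=0$ show that $Pq$ is surjective in degrees at least $2$. In degree $1$ every element is a cycle and $\HH_1(Pq)$ is onto, so $Pq$ is surjective there as well. Its kernel $I$ is therefore acyclic.

Choose $x_0$ with $\bD x_0=z$ and $qx_0=y$; for $n=1$ this uses the surjectivity just proved. Then $dx_0-c$ is a cycle in $I$, so it equals $du$ for some $u\in I$. Take $x=x_0-u$.
\end{proof}

Let $(A,B)$ be a pair, and choose families $(z_\lambda)$ and $(z'_\nu)$ of cocycles of $A$ and of $B$, each with a specified degree at least $2$. Let $Z$ be the contractible complex with basis $x_\lambda,dx_\lambda$, where $|x_\lambda|=|z_\lambda|$. Define $Z'$ similarly, with basis $x'_\nu,dx'_\nu$. Form the chain algebra and the right module
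\begin{align*}
A'&=A\sqcup TZ=\bigoplus_{m\geq0}A\ot(Z\ot A)^{\ot m},\\
B'&=(B\ot_AA')\oplus(Z'\ot A')=\bigoplus_{m\geq0}\big(B\oplus(Z'\ot A)\big)\ot(Z\ot A)^{\ot m}.
\end{align*}
Extend the comultiplications of $A$ and $B$ multiplicatively, using
$$\bD x_\lambda=z_\lambda,\qquad\bD dx_\lambda=dz_\lambda,\qquad\bD x'_\nu=z'_\nu,\qquad\bD dx'_\nu=dz'_\nu.$$
The resulting maps commute with the differentials. They are coassociative on generators by the cocycle condition, and hence everywhere. So $(A',B')$ is a pair, which we call an \emph{elementary extension} of $(A,B)$.

A morphism of pairs $g$ defined on $(A,B)$ extends to $(A',B')$ once we choose, for each new generator $x$ with cocycle $z$, an element $g(x)$ of the same degree such that $\bD g(x)=(g\ot g)z$.

\begin{lem}\label{lem:elementary}
The complexes $A$ and $B$ are direct summands of $A'$ and $B'$, with contractible complements. The maps $\Om A\to\Om A'$ and $\Om B\to\Om B'$ are quasi-isomorphisms.
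\end{lem}

\begin{proof}
Call the tensor factors from $Z$ or $Z'$ \emph{letters}, and let the \emph{weight} of a tensor be its number of letters. The differentials of $A'$ and $B'$ preserve weight. The parts of positive weight are sums of tensor products with a contractible factor. This proves the first claim.

The comultiplications do not increase weight. So $\Om B'$ has an exhaustive filtration by the subcomplexes $F_m$ of total weight at most $m$, with $F_0=\Om B$. It suffices to show that $F_m/F_{m-1}$ is acyclic for $m\geq1$. In this quotient the comultiplication is computed as if all letters were primitive.

For a word in $F_m/F_{m-1}$, let $e$ be its degree minus the sum of the degrees of its letters. A factor $\si u$ of the word contributes at least $0$ to $e$ if $u$ contains no letter, and at least $-1$ otherwise. Hence $e\geq-m$. The part of the differential induced by the differentials of $Z$ and $Z'$ preserves $e$, and all other parts lower $e$ by one.

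Filtering by $e$, we obtain an exhaustive filtration that is bounded below. Its quotients are sums of tensor products having $m$ factors equal to $Z$ or $Z'$, so they are contractible. Thus $F_m/F_{m-1}$ is acyclic. The same argument applies to $A'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
We begin with $j$ and $q$. Set $(K^0,N^0)=(K,N)$ and $q^0=i$. Given $q^s:(K^s,N^s)\to(L,Q)$, let $(K^{s+1},N^{s+1})$ be the elementary extension with one generator $x$, of cocycle $z$, for each lifting problem $(z,y)$ for either component of $q^s$. In case (b), use only the lifting problems for $N^s\to Q$. Extend $q^s$ by sending $x$ to $y$.

Let $(\tK,\tN)$ be the union of these pairs, with inclusion $j$ and induced map $q$. Every lifting problem for $q$ arises at a finite stage and is solved at the next. So both components of $q$ are fibrations; in case (b) the first one is the identity. The stated descriptions of $\tK$ and $\tN$ follow from the construction and Lemma \ref{lem:elementary}.

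Since $K$ and $N$ are cofree, the identity of $(K,N)$ extends over each elementary extension in turn. This gives $r$.

By Lemma \ref{lem:cell}, $\tK$ and $\tN$ are cofree. By Lemma \ref{lem:elementary}, $j$ induces quasi-isomorphisms of cobar constructions, and hence of primitives, by Lemma \ref{lem:criterion}. Since $qj=i$, both components of $q$ induce quasi-isomorphisms of primitives. The second part of Lemma \ref{lem:cell} therefore applies to both.

It remains to construct $\ell$. In case (b), set $\ell=f$ on $H$. In case (a), write $H=TW$, and suppose that $\ell$ is a Hopf algebra map lifting $f$ on $T(W_{<n})$. This sub Hopf algebra contains $H_{<n}$. For each basis element $w\in W_n$, apply Lemma \ref{lem:cell} to
$$z=(\ell\ot\ell)\bD w,\qquad c=\ell(dw),\qquad y=f(w),$$
and let $\ell(w)$ be the resulting element. Extend multiplicatively. The identities $d\ell=\ell d$, $\Delta\ell=(\ell\ot\ell)\Delta$ and $q\ell=f$ hold on generators, and so on $T(W_{\leq n})$. Induction defines $\ell$ on $H$.

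Finally, write $M=V\ot H$, and put $\ell(1\cdot h)=1\cdot\ell(h)$. Suppose that $\ell$ is defined on the sub module coalgebra $V_{<n}\ot H$, which contains $M_{<n}$. Define $\ell(v)$ for each basis element $v\in V_n$ by Lemma \ref{lem:cell}, exactly as above, and put $\ell(v\cdot h)=\ell(v)\cdot\ell(h)$. The actions are maps of coalgebras, so the three identities again extend from generators to $V_{\leq n}\ot H$. This completes the induction.
\end{proof}

\section{A strict form of Moore's theorem}

We now apply the preceding results to singular chains. For a chain algebra map $g:H\to C_*G$, write $M\ot_gC_*Y$ for the tensor product over $H$, where $H$ acts on $C_*Y$ through $g$.

\begin{thm}\label{thm:moore}
Let $G$ be a connected topological group, and let $E$ be the connected total space of a principal right $G$-bundle. Let $(\theta,\vp):(H,M)\Rightarrow(C_*G,C_*E)$ be a DCSH-morphism of pairs, where $\theta$ and $\vp$ are quasi-isomorphisms and $M$ is $H$-free. Suppose that $H$ is free or that $\theta$ is strict.
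\begin{enumerate}
\item There is a strict quasi-isomorphism of pairs $(\theta',\vp'):(H,M)\to(C_*G,C_*E)$, with $\theta'$ homotopic to $\theta_1$ as an algebra map and $\vp'$ chain homotopic to $\vp_1$. If $\theta$ is strict, then $\theta'=\theta$.
\item For every left $G$-space $Y$, the quotient $M\ot_{\theta'}C_*Y$ of $M\ot C_*Y$ is a chain coalgebra, and $\vp'$ induces a quasi-isomorphism of chain coalgebras
$$M\ot_{\theta'}C_*Y\xrightarrow{\simeq}C_*(E\times_GY),$$
natural in $Y$. Its dual is a quasi-isomorphism of cochain algebras.
\item There is an isomorphism of complexes $M\ot_{\theta_1}C_*Y\cong M\ot_{\theta'}C_*Y$, natural in $Y$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:cofree}, $C_*G$ and $C_*E$ are cofree. So (1) follows from Theorem \ref{thm:strict}.

The Eilenberg--Zilber map is comultiplicative and $\theta'$ is a Hopf algebra map, so $H$ acts on $C_*Y$ by a map of chain coalgebras. Thus $M\ot_{\theta'}C_*Y$ is the coequalizer of two maps of chain coalgebras $M\ot H\ot C_*Y\to M\ot C_*Y$, and it inherits a comultiplication. The composite of chain coalgebra maps
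$$M\ot C_*Y\xrightarrow{\vp'\ot1}C_*E\ot C_*Y\xrightarrow{EZ}C_*(E\times Y)\to C_*(E\times_GY)$$
factors through this coequalizer.

Since $M$ is semifree and $\theta'$ is a quasi-isomorphism, so is $M\to M\ot_{\theta'}C_*G$. Hence $M\ot_{\theta'}C_*G\to C_*E$ is a $C_*G$-semifree resolution. Moore's theorem, applied to this resolution, shows that the map in (2) is a quasi-isomorphism. Both complexes are free and bounded below, so its dual is one as well.

By Lemma \ref{lem:gauge}, $M\ot_{\theta_1}C_*G$ and $M\ot_{\theta'}C_*G$ are isomorphic $C_*G$-modules. Tensoring with $C_*Y$ over $C_*G$ gives (3).
\end{proof}

For the homotopy orbits $Y_{hG}=EG\times_GY$, no map $\vp$ has to be supplied.

\begin{cor}\label{cor:orbits}
Let $\theta:H\to C_*G$ be a quasi-isomorphism of Hopf algebras. Let $(H,M)$ be a pair such that $M$ is $H$-free and the counit $\epsilon:M\to\Bbbk$ is a quasi-isomorphism. Then there is a quasi-isomorphism of chain coalgebras $M\ot_\theta C_*Y\to C_*(Y_{hG})$, natural in $Y$.
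\end{cor}

\begin{proof}
The complex $PC_*EG$ is acyclic by Corollary \ref{cor:loops}. Apply Theorem \ref{thm:lift}(b) to $(1,\epsilon):(C_*G,C_*EG)\to(C_*G,\Bbbk)$ and $f=(\theta,\epsilon)$. We obtain a morphism of pairs $r\ell=(\theta,\vp):(H,M)\to(C_*G,C_*EG)$. The map $\vp$ commutes with the counits, so it is a quasi-isomorphism, and Theorem \ref{thm:moore} applies.
\end{proof}

\begin{rmk}
The same proof strictifies the simplicial statement \cite[Theorem 5.2]{hess}, provided that $E$ is a reduced Kan complex. The Kan condition is needed even when $G$ is trivial. Let $E$ have one vertex, one nondegenerate edge $a$, and two nondegenerate $2$-simplices $\sigma$ and $\tau$. All faces of $\sigma$ equal $a$, while $d_2\tau=a$ and the other faces of $\tau$ are degenerate. The cycle $\si\sigma-\si\tau-\si\tau|\si a$ of $\Om C_*E$ defines a DCSH quasi-isomorphism $\HH_*S^2\Rightarrow C_*E$. There is no strict one, since $\bD(\sigma-\tau)=a\ot a$ shows that $C_*E$ has no nonzero primitive $2$-cycle.
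\end{rmk}

\section{Homotopy orbits of groups with exterior homology}\label{sec:exterior}

In this section $\Bbbk$ is a principal ideal domain. We assume that $G$ is a connected topological group such that $\HH_*G$ is the exterior Hopf algebra $\Lambda(x_1,\dots,x_r)$ on primitive classes of odd degree. This is the setting of \cite{franz-koszul}. We construct a family of primitive chains on $G$, generalizing the family that Hess wrote down for the circle, and then apply Corollary \ref{cor:orbits}.

\subsection{Primitive chains on the group}

\begin{lem}\label{lem:primitives}
The homology of $PC_*G$ vanishes in even degrees, and each $x_i$ is represented by a primitive cycle.
\end{lem}

\begin{proof}
Let $\G$ be the reduced singular complex of $G$. It is a simplicial group, and the argument takes place among reduced simplicial groups.

Suppose first that $\G$ has no nondegenerate edges. The filtration of $\Om C_*\G$ by word length is then finite in each degree. Its spectral sequence has
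$$E^2=\operatorname{Cotor}^{\HH_*\G}(\Bbbk,\Bbbk)=\Bbbk[\si x_1,\dots,\si x_r].$$
This is concentrated in even degrees, so the spectral sequence collapses. Hence $\Om C_*\G$ has no homology in odd degrees, and for each $i$ it contains a cycle whose linear term represents $\si x_i$. By Theorem \ref{thm:cofree} and Lemma \ref{lem:criterion}, this cycle is homologous to one in $\si PC_*\G$. Both claims follow.

In general, let $x_1,\dots,x_m$ be the generators of degree one, and let $\pi=\pi_1\G$. Let $\widetilde\G$ be the kernel of the surjective homomorphism from $\G$ to the nerve $B\pi$. We compute $\HH_*\widetilde\G$.

The map $\HH_2\G\to\HH_2B\pi$ is onto, so $\HH_2B\pi$ is spanned by products of classes of degree one. These come from $\HH_2(B\pi;\mathbb Z)\ot\Bbbk$, so $\operatorname{Tor}^{\mathbb Z}_1(\pi,\Bbbk)=0$ by the universal coefficient theorem. Moreover, $\pi\ot\Bbbk=\HH_1\G$ is free. If $\pi$ has an element of prime order $p$, then the first fact shows that $\Bbbk$ does not have characteristic $p$. In characteristic zero, the second shows that $\Bbbk/p=0$. So $p$ is invertible in $\Bbbk$ in every case. Under this condition, $\HH_*B\pi$ is the exterior algebra on $\pi\ot\Bbbk$ \cite[Theorem V.6.4]{brown}. Thus $\Lambda_1=\Lambda(x_1,\dots,x_m)$ maps isomorphically onto $\HH_*B\pi$.

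Choose cycles representing a basis of $\Lambda_1$. Multiplication gives a chain map $\Lambda_1\ot C_*\widetilde\G\to C_*\G$. Filter the source by degree in $\Lambda_1$, and give the target the Serre filtration over $B\pi$. The map is an isomorphism on $E^2$, so $\Lambda_1\ot\HH_*\widetilde\G\cong\HH_*\G$. Consequently
$$\HH_*\widetilde\G\to\HH_*\G/(x_1,\dots,x_m)=\Lambda(x_{m+1},\dots,x_r)$$
is an isomorphism of Hopf algebras. The primitives of $\HH_*\G$ are spanned by the $x_i$. So the primitive class of $\widetilde\G$ corresponding to $x_i$, for $i>m$, maps to $x_i$ in $\HH_*\G$.

The simplices of $\widetilde\G$ with degenerate edges form a simplicial subgroup, which is homotopy equivalent to $\widetilde\G$. The first case applies to this subgroup. It provides primitive cycles representing $x_{m+1},\dots,x_r$, while every $1$-chain is a primitive cycle. It also shows that $\Om|\widetilde\G|$ has no homology in odd degrees. Each component of $\Om|\G|$ is equivalent to $\Om|\widetilde\G|$, so Corollary \ref{cor:loops} finishes the proof.
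\end{proof}

Let $\Gamma$ be the coalgebra with zero differential and basis $v_\alpha$, for $\alpha\in\mathbb N^r$, where
$$|v_\alpha|=\sum_i\alpha_i(|x_i|+1),\qquad\Delta v_\alpha=\sum_{\beta+\gamma=\alpha}v_\beta\ot v_\gamma.$$
Its dual is a polynomial algebra $\Bbbk[\xi_1,\dots,\xi_r]$, with $\xi^\alpha$ dual to $v_\alpha$.

The algebra $\Om\Gamma$ is free on the elements $w_\alpha=\si v_\alpha$, for $\alpha\neq0$, which have odd degree. The differential is $dw_\alpha=\sum w_\beta w_\gamma$, summed over nonzero $\beta,\gamma$ with $\beta+\gamma=\alpha$. For primitive elements $a,b$ of odd degree, $\bD(ab)=a\ot b-b\ot a$. Declaring the $w_\alpha$ primitive therefore makes the $dw_\alpha$ primitive, and turns $\Om\Gamma$ into a Hopf algebra.

\begin{prop}\label{prop:family}
There are primitive chains $T_\alpha\in C_*G$, for $\alpha\neq0$, such that $w_\alpha\mapsto T_\alpha$ defines a quasi-isomorphism of Hopf algebras $\theta:\Om\Gamma\to C_*G$.
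\end{prop}

\begin{proof}
For the unit vectors $e_i$, let $T_{e_i}$ be a primitive cycle representing $x_i$. Let $\alpha$ be any other nonzero multi-index, and suppose that $T_\beta$ has been defined for all nonzero $\beta<\alpha$. The sum $\sum_{\beta+\gamma=\alpha}T_\beta T_\gamma$, over nonzero $\beta$ and $\gamma$, is a cycle. It is primitive by the formula for $\bD(ab)$, and it has even degree. By Lemma \ref{lem:primitives}, it is the boundary of a primitive chain, which we take to be $T_\alpha$.

This defines a Hopf algebra map $\theta$. By Koszul duality, $\HH_*\Om\Gamma$ is the exterior algebra on the classes of the $w_{e_i}$. These are sent to the $x_i$, so $\theta$ is a quasi-isomorphism.
\end{proof}

\subsection{Modeling the homotopy orbits}

For a left $G$-space $Y$, define operators $\omega_\beta$ on $C^*Y$ by $(\omega_\beta f)(y)=(-1)^{|f|}f(T_\beta\cdot y)$. They are derivations of the cup product, because the $T_\beta$ are primitive. The cochain differential is $(df)(y)=-(-1)^{|f|}f(dy)$.

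\begin{thm}\label{thm:cartan}
For every left $G$-space $Y$, the tensor product comultiplication and the differential
$$D(v_\alpha\ot y)=v_\alpha\ot dy-\sum_{0\neq\beta\leq\alpha}v_{\alpha-\beta}\ot T_\beta\cdot y$$
make $\Gamma\ot C_*Y$ a chain coalgebra. There is a natural quasi-isomorphism of chain coalgebras $(\Gamma\ot C_*Y,D)\to C_*(Y_{hG})$. Dually, there is a natural quasi-isomorphism of cochain algebras
$$C^*(Y_{hG})\xrightarrow{\simeq}\Big(\Bbbk[\xi_1,\dots,\xi_r]\ot C^*Y,\ 1\ot d+\sum_{\beta\neq0}\xi^\beta\ot\omega_\beta\Big),$$
where $(\xi^\alpha\ot f)(\xi^\beta\ot g)=\xi^{\alpha+\beta}\ot(f\cup g)$. It identifies $\Bbbk[\xi_1,\dots,\xi_r]$ with $\HH^*BG$, and it induces an isomorphism of $\HH^*BG$-algebras in cohomology.
\end{thm}

\begin{proof}
Let $M=\Gamma\ot\Om\Gamma$ be the acyclic cobar construction. It is the $\Om\Gamma$-free module with $dv_\alpha=-\sum_{0\neq\beta\leq\alpha}v_{\alpha-\beta}w_\beta$. Give it the tensor product comultiplication. Since the $w_\beta$ are primitive,
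$$\Delta dv_\alpha=-\sum_{\substack{\beta+\gamma+\delta=\alpha\\ \beta\neq0}}\big(v_\gamma w_\beta\ot v_\delta+v_\gamma\ot v_\delta w_\beta\big)=d\Delta v_\alpha.$$
So $(\Om\Gamma,M)$ is a pair. With $\theta$ as in Proposition \ref{prop:family}, the chain coalgebra $M\ot_\theta C_*Y$ is $(\Gamma\ot C_*Y,D)$. Now apply Corollary \ref{cor:orbits} and dualize, using that $\Gamma$ is of finite type. The last assertion follows from naturality for the map from $Y$ to a point.
\end{proof}

\begin{cor}\label{cor:induction}
Let $G$ be any closed subgroup of $U(n)$, not necessarily connected. For left $G$-spaces $Y$, there is a natural quasi-isomorphism of cochain algebras
$$C^*(Y_{hG};\mathbb Z)\xrightarrow{\simeq}\mathbb Z[\xi_1,\dots,\xi_n]\ot C^*(U(n)\times_GY;\mathbb Z),$$
where $|\xi_i|=2i$, and the product and differential are as in Theorem \ref{thm:cartan}.
\end{cor}

\begin{proof}
Take $EG=EU(n)$. Then $Y_{hG}=(U(n)\times_GY)_{hU(n)}$, and Theorem \ref{thm:cartan} applies to $U(n)$ with $\Bbbk=\mathbb Z$.
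\end{proof}

\section{Homotopy orbits of compact Lie groups}

We conclude by determining exactly which compact connected Lie groups have a model with an untwisted product. The ring $\Bbbk$ is again arbitrary. Recall that a twisting cochain $t:C\to C_*G$ corresponds to a chain algebra map $\alpha_t:\Om C\to C_*G$, and that it defines a twisted differential
$$D_t=d\ot1+1\ot d-(1\ot\lambda)(1\ot t\ot1)(\Delta\ot1)$$
on $C\ot C_*Y$, where $\lambda$ is the action.

\begin{defn}
A \emph{Cartan model} for $G$ over $\Bbbk$ is a coalgebra $C$ with $C_1=0$, together with a twisting cochain $t:C\to C_*G$, such that
\begin{enumerate}
\item $\alpha_t$ is a quasi-isomorphism, and
\item for every left $G$-space $Y$, the tensor product comultiplication on $C\ot C_*Y$ commutes with $D_t$.
\end{enumerate}
\end{defn}

The first condition is the usual one ensuring that $(C\ot C_*Y,D_t)$ computes $\HH_*(Y_{hG})$. We require neither that $C$ be cocommutative nor that its differential vanish. A \emph{torsion prime} of $G$ is a prime $p$ such that $\HH_*(G;\mathbb Z)$ has $p$-torsion.

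\begin{thm}\label{thm:sharp}
For a compact connected Lie group $G$, the following are equivalent.
\begin{enumerate}
\item Every torsion prime of $G$ is invertible in $\Bbbk$.
\item $G$ has a Cartan model over $\Bbbk$ in which $C$ has zero differential and is dual to a polynomial algebra on generators of even degree.
\item $G$ has a Cartan model over $\Bbbk$.
\end{enumerate}
When they hold, the conclusions of Theorem \ref{thm:cartan} hold over $\Bbbk$.
\end{thm}

The proof uses an elementary fact about Hopf algebras, of a kind familiar from \cite{browder}.

\begin{lem}\label{lem:odd}
Let $A$ be a connected graded Hopf algebra over a field. Suppose that $A$ is generated by elements of odd degree and has no nonzero primitives of even degree. Then every map $\partial:A\to A$ of degree $-1$ that is both a derivation and a coderivation is zero.
\end{lem}

\begin{proof}
Otherwise, choose $x$ of minimal degree with $\partial x\neq0$. By the Leibniz rule, $x$ is not a sum of products of elements of lower degree, so $|x|$ is odd. By minimality, $\partial x$ is primitive. It has even degree, which is a contradiction.
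\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Assume (1), and let $\Bbbk_0\subset\mathbb Q$ be obtained from $\mathbb Z$ by inverting the torsion primes. Then $\HH_*(G;\Bbbk_0)$ is free of finite rank. By the theorems of Hopf and Samelson, it is an exterior Hopf algebra on primitive generators of odd degree; see \cite{borel} and the appendix of \cite{franz-koszul}. So Section \ref{sec:exterior} applies over $\Bbbk_0$. Extension of scalars preserves quasi-isomorphisms between free complexes that are bounded below. This gives (2), with $t(v_\alpha)=T_\alpha$, as well as the final assertion. Clearly (2) implies (3).

Assume (3), and let $p$ be a prime that is not invertible in $\Bbbk$. We show that $p$ is not a torsion prime. Passing to a residue field, we may assume that $\Bbbk$ is a field of characteristic $p$. Put $K=C_*G$ and $\mathfrak p=PK$, and let $U\subset K$ be the sub Hopf algebra generated by $\mathfrak p$.

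\emph{Step 1: $\HH_*U\to\HH_*K$ is onto.} Take $Y=G$ and $c\in\overline C$. Evaluate $\Delta D_t=D_t\Delta$ on $c\ot1$, and apply the counit to both factors $C$. The result is $\Delta t(c)=t(c)\ot1+1\ot t(c)$. So the quasi-isomorphism $\alpha_t$ factors through $U$.

\emph{Step 2: the associated graded object of $U$.} Let $F_nU$ be spanned by the products of at most $n$ elements of $\mathfrak p$. This is a filtration of chain Hopf algebras, finite in each degree. The subspace $\mathfrak p$ is closed under graded commutators, squares of odd elements and $p$-th powers of even elements. Hence there is a surjection of chain Hopf algebras
$$\mathcal V(\mathfrak p)=\Lambda(\mathfrak p_{\mathrm{odd}})\ot S(\mathfrak p_{\mathrm{even}})/(x^p:x\in\mathfrak p_{\mathrm{even}})\longrightarrow\gr U.$$
The primitives of the source are exactly $\mathfrak p$, on which the map is injective. A map of connected coalgebras over a field that is injective on primitives is injective, so this is an isomorphism (cf.\ \cite[Section 6]{milnor-moore}).

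\emph{Step 3: the homology of $U$.} By Bott's theorem \cite{bott}, $\HH_*(\Om G;\mathbb Z)$ is free and concentrated in even degrees. By Corollary \ref{cor:loops}, $\mathfrak p$ has no homology in even degrees. It is therefore a direct sum of complexes of three types. We list them with a basis for the reduced homology of the corresponding tensor factor of $\mathcal V(\mathfrak p)$:
$$\begin{array}{ll}
\langle x\rangle,\ |x|\text{ odd}:&x;\\
\langle x,dx\rangle,\ |x|\text{ even}:&x^{p-1}\,dx;\\
\langle x,dx\rangle,\ |x|\text{ odd}:&x\,(dx)^{p-1}.
\end{array}$$
In each case there is a single class, and it has odd degree. So $E^1=\HH_*(\gr U)$ is an exterior Hopf algebra on primitive generators of odd degree. Its only primitives are the linear combinations of these generators. The spectral sequence of the filtration is one of Hopf algebras, so it collapses by Lemma \ref{lem:odd}. Thus $\gr\HH_*U\cong E^1$.

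\emph{Step 4: the homology of $G$.} By Step 1, $\HH_*K$ inherits a filtration for which $\gr\HH_*K$ is a quotient Hopf algebra of $E^1$. Let $V$ be the image in this quotient of the primitives of $E^1$. The surjection $\Lambda V\to\gr\HH_*K$ is injective on primitives, so it is an isomorphism. It follows that $\HH_*K=\HH_*(G;\Bbbk)$ is generated by elements of odd degree. It has no nonzero primitive of even degree, since the leading term of a primitive is primitive in $\gr\HH_*K$.

The mod $p$ Bockstein spectral sequence of $G$ is a spectral sequence of Hopf algebras \cite{browder}. After extension of scalars to $\Bbbk$, Lemma \ref{lem:odd} shows that all its differentials vanish. Since $\HH_*(G;\mathbb Z)$ is finitely generated, it has no $p$-torsion.
\end{proof}

For example, $SO(n)$ with $n\geq3$ has a Cartan model over $\Bbbk$ exactly when $2$ is invertible, and $PU(n)$ has one exactly when $n$ is invertible.

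\appendix
\section{Homotopies of algebra maps}\label{sec:homotopies}

Let $f,g:A\to K$ be chain algebra maps. A linear map $h:A\to K$ of degree $1$ is an \emph{$(f,g)$-derivation} if $h(ab)=h(a)g(b)+(-1)^{|a|}f(a)h(b)$. It is a \emph{homotopy} from $f$ to $g$ if in addition $dh+hd=f-g$. For the reader's convenience we prove the two standard facts used above.

\begin{lem}\label{lem:retractions}
Let $\tK$ be obtained from a chain algebra $K$ by freely adjoining generators $x$ and their boundaries $dx$. Any two chain algebra maps $f,g:\tK\to K$ that restrict to the identity of $K$ are homotopic.
\end{lem}

\begin{proof}
Let $h$ be the $(f,g)$-derivation with $h|_K=0$, $h(x)=0$ and $h(dx)=f(x)-g(x)$. The maps $dh+hd$ and $f-g$ both satisfy the rule $k(ab)=k(a)g(b)+f(a)k(b)$. They agree on $K$ and on the generators, so they are equal.
\end{proof}

\begin{lem}\label{lem:gauge}
Let $M$ be $H$-free, and let $f,g:H\to K$ be homotopic chain algebra maps. Then $M\ot_gK$ and $M\ot_fK$ are isomorphic differential graded $K$-modules.
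\end{lem}

\begin{proof}
Write $M=V\ot H$. In terms of a basis of $V$, write $dv=\sum_uu\,a_{uv}$, where $a_{uv}\in H$ and the sum is over $|u|<|v|$. The equation $d^2=0$ reads
$$da_{wv}=-(-1)^{|w|}\sum_ua_{wu}a_{uv}.$$
Given a homotopy $h$ from $f$ to $g$, define a $K$-linear map $\Phi:M\ot_gK\to M\ot_fK$ by
$$\Phi(v\ot1)=v\ot1-\sum_u(-1)^{|u|}u\ot h(a_{uv}).$$
The coefficient of $w$ in $d\Phi(v\ot1)$ is
$$f(a_{wv})-dh(a_{wv})-\sum_u(-1)^{|u|}f(a_{wu})h(a_{uv}).$$
Substituting $f-dh=g+hd$ and the formula for $da_{wv}$, this becomes
$$g(a_{wv})-(-1)^{|w|}\sum_uh(a_{wu})g(a_{uv}),$$
which is the coefficient of $w$ in $\Phi d(v\ot1)$. So $\Phi$ is a chain map. On $V\ot K$ it differs from the identity by a map that lowers the degree in $V$, so it is invertible.
\end{proof}

\end{document}
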